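# ASYMPTOTIC THEOREMS OF URN DESIGNS WITH RESPONSES DELAYED ON THE TIME SCALE OF THE TRIAL

Claude

*Autonomous unpublished manuscript*

Existing limit theorems say that delayed responses do not change the asymptotic behavior of urn designs. They assume that the delay is negligible relative to the length of the trial. We remove this assumption for sequential estimation-adjusted urns, which include generalized Pólya urns, and find that the conclusion fails. When the delay distribution behaves like $a^\gamma$ near zero, the critical eigenvalue $1/2$ is replaced by an explicit ratio of Gamma functions, which equals $0$ for exponential delays. We prove limit theorems below, at and above this threshold. Above it, the allocation fluctuates on a larger scale than $\sqrt n$ and has a nonnormal limit. We also give a necessary and sufficient condition for delays to be negligible. Finally, for binary responses, we find the smallest mean squared allocation error that any design can achieve under long delays, and a design that achieves it.

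## 1. Introduction.

**1.1. Brief history.** Urn models are a standard way to assign patients according to the responses of earlier patients. The best known example is the randomized play-the-winner (RPW) rule of Wei and Durham [13]. The limit theory began with Athreya and Karlin [1] and was developed by Janson [10] and Bai and Hu [2]. Zhang, Hu and Cheung [16] introduced the sequential estimation-adjusted urn (SEU), whose addition rule uses the current parameter estimates and which can target a prescribed allocation. In all this work, the allocation is asymptotically normal at rate $\sqrt n$ when the nonprincipal eigenvalues of the generating matrix have real parts below $1/2$. Hu, Rosenberger and Zhang [6] gave a lower bound for the variance of the allocation, and Hu, Zhang and He [9] gave a design attaining it.

In practice responses take time, and the urn is updated when they arrive. Bai, Hu and Rosenberger [3] and Hu and Zhang [7] showed that this leaves the limit theorems unchanged. Similar results hold for the drop-the-loser urn [15], the doubly adaptive biased coin [8] and efficient group designs [14]; see [12] for a review. These results fix the entry rate and the delay distribution and let the trial last longer and longer, so the proportion of pending responses tends to zero. They do not describe a trial that recruits for three years and waits about a year for each response.

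Three other lines of work are related. Banerjee, Bhamidi, Dey and Sakanaveeti [4] showed that delays proportional to the age of a network change its degree distribution. For elephant random walks with scale-invariant memory, a threshold determined by a Mellin transform appears in [17], and ours has the same form. That model has no estimation and no initial period in which many assignments are made on a few responses. Ma, Wang and Wei [11] optimized stagewise allocations under delay for estimating a treatment effect, a different criterion from ours.

**1.2. Objectives and organization of the paper.** We let the number of patients grow through the entry rate, so that a fixed proportion of the responses is still pending when recruitment ends. The contributions are:

(a) a central limit theorem for the SEU in this regime, with an explicit spectral condition and covariance;

(b) limit theorems at and beyond the new threshold, including the failure of $\sqrt n$-normality for the RPW rule with exponential delays whenever $p_1+p_2\ge1$;

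(c) the exact growth rate of the delay, relative to the trial, at which the classical theorem stops being true; and

(d) the analogue of the bound of [6] under long delays, with a design attaining it.

The main tool is an exact representation of the allocation through a backward Volterra equation with a singularity at time zero. The singularity is analyzed by the classical Mellin transform method.

Section 2 describes the model and Section 3 states the results. Section 4 contains examples and conclusions, and Section 5 the proofs.

## 2. The urn model with long delays.

**2.1. The delayed SEU process.** Vectors are rows and $|\cdot|$ is the $\ell^1$ norm. Patients enter at the points $s_i$ of a Poisson process of rate $\nu\ge1$ on $[0,T]$, and $n=\nu T$ is their expected number. Patient $i$ has

- potential responses $\xi_i=(\xi_{i,1},\dots,\xi_{i,K})$, with mean $\Theta$ and variances $\sigma_k^2$;
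- a delay $L_i\ge0$, with distribution function $F$;
- a uniform variable $U_i$ on $[0,1]$.

These three are independent of each other and of the entry times, and are i.i.d. over patients.

The urn composition is $Y(t)$, with $Y(0)\neq0$ fixed and nonnegative. Put $P(t)=Y(t)/|Y(t)|$. Divide $[0,1]$ into consecutive intervals of lengths $P_1(s_i-),\dots,P_K(s_i-)$. Patient $i$ receives treatment $k$ if $U_i$ lies in the $k$th interval, and $X_i$ is then the $k$th unit vector. The response arrives at $\tau_i=s_i+L_i$, and at that time
$$X_iD(\hat\theta(\tau_i-),\xi_i)$$
is added to the urn. Here
$$\hat\theta_k(t)=\frac{\theta_k^0+\sum_{\tau_i\le t}X_{i,k}\xi_{i,k}}{1+R_k(t)},\qquad R_k(t)=\sum_{\tau_i\le t}X_{i,k},$$
and $\theta^0$ is a fixed initial guess. The final allocation is $N=\sum_iX_i$.

**2.2. Two time scales.** Put
$$r(t)=\int_0^tF(a)\,da,\qquad m(t)=\nu r(t).$$
Thus $m(t)$ is the expected number of responses by time $t$. The regime of [3, 7] has $\nu$ fixed and $T\to\infty$. Our main regime has $T=1$ and $\nu=n\to\infty$. Theorem 3.4 treats the regimes in between.

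## 3. Asymptotic properties.

ASSUMPTION 3.1. The responses and $\theta^0$ lie in a compact box $\mathcal X$. The matrix $D(\theta,\xi)$ is nonnegative, has row sums $1$, and is Lipschitz in $\theta\in\mathcal X$ uniformly in $\xi$. Its $k$th row depends on $\xi$ only through $\xi_k$. The generating matrix $H(\theta)=\mathsf ED(\theta,\xi)$ is twice continuously differentiable on $\mathcal X$, and its entries are at least $h_0>0$.

ASSUMPTION 3.2. $F$ is absolutely continuous on $(0,\infty)$ and $aF'(a)$ is bounded. For some $\gamma\ge0$, $c_0>0$ and $\delta\in(0,1]$,
$$F(a)\sim c_0a^\gamma,\qquad F'(a)=c_0\gamma a^{\gamma-1}+O(a^{\gamma+\delta-1})\qquad\text{as }a\downarrow0 .$$

These two assumptions hold throughout. Exponential and uniform delays have $\gamma=1$. Gamma and Weibull delays have $\gamma$ equal to the shape parameter. If $\gamma=0$, a proportion $c_0$ of the responses is immediate.

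Let $H=H(\Theta)$ and let $v$ be the probability vector with $vH=v$. We study
$$\Delta=N-|N|v .$$
Let $\overline H$ be the restriction of $x\mapsto xH$ to $\mathcal S=\{x:\sum_kx_k=0\}$. Then $|x\overline H|\le q|x|$, where $q=1-Kh_0<1$. Define
$$\varphi(\beta)=\frac{\Gamma(\gamma+2-\beta)}{\Gamma(\gamma+2)\Gamma(1-\beta)} .$$
Let $\beta(\mu)$ be the infimum of the real parts of the roots of $\varphi(\beta)=\mu$ in $\{\operatorname{Re}\beta<2\}$, with $\beta(\mu)=2$ if there is no such root. Let $\beta_*$ be the minimum of $\beta(\mu)$ over the eigenvalues $\mu$ of $\overline H$.

On $[0,1]$, $\varphi$ decreases from $1$ to $0$. For $\lambda\in[0,1)$, $\beta(\lambda)$ is the unique root in $(0,1]$; this is shown in Lemma 5.1.

Let $G_T(s)$, an operator on $\mathcal S$, be the continuous solution of
$$G_T(s)=I+\overline H\int_s^T\frac{F(t-s)}{r(t)}\,G_T(t)\,dt,\qquad 0<s\le T, \tag{3.1}$$
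and write $G=G_1$.

Let $X_i^0$ be the assignment that $U_i$ would give if the urn proportions were $v$. Let $B$ be the matrix with $k$th row $v\,\partial_kH(\Theta)/v_k$. For a generic patient, define the following mean-zero vectors in $\mathcal S$:
$$\eta_0=X^0-v,\qquad \eta_1=X^0D(\Theta,\xi)-v,\qquad \eta_2=X^0\operatorname{diag}(\xi-\Theta)B .$$
Finally, put
$$f=\eta_0+\mathbf 1\{\tau\le1\}\int_\tau^1\Big(\eta_1+\eta_2\log\frac{r(t)}{r(\tau)}\Big)\frac{G(t)}{r(t)}\,dt, \tag{3.2}$$
where $\tau=s+L$ and $s$ is uniform on $[0,1]$.

THEOREM 3.1. *Let $T=1$. Then $\beta_*>0$, and for $0<b<\min\{\beta_*,(1+\gamma)/2\}$,*
$$(\mathsf E|\Delta|^2)^{1/2}=O\big(n^{1-b/(1+\gamma)}\big).$$
*In particular $N/n\to v$ in probability. Moreover,*
$$\sqrt n\,(\hat\theta(1)-\Theta)\xrightarrow{\mathcal D}N\big(0,\operatorname{diag}\{\sigma_k^2/(v_kr(1))\}\big).$$

THEOREM 3.2. *Let $T=1$ and $\beta_*>(1+\gamma)/2$. Then $\Lambda=\mathsf Ef'f$ is finite and*
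$$n^{-1/2}\Delta\xrightarrow{\mathcal D}N(0,\Lambda).$$

REMARK 3.1. If $F\equiv1$, then $\varphi(\beta)=1-\beta$ and $G(t)=t^{-\overline H}$. Theorem 3.2 is then the allocation theorem of [16] for Poisson entry, under our assumptions. Write $\Lambda_0$ for its covariance.

ASSUMPTION 3.3. $\overline H$ has a real semisimple eigenvalue $\lambda\ge0$, and $\beta(\mu)>\beta(\lambda)$ for every other eigenvalue $\mu$.

This holds if $\overline H=0$, or if the spectral radius of $\overline H$ is a positive semisimple eigenvalue. Under Assumption 3.3, write $\beta=\beta(\lambda)$, let $\Pi$ be the spectral projection for $\lambda$, and put
$$\zeta=\Big(\eta_1+\frac{1+\gamma}{1+\gamma-\beta}\,\eta_2\Big)\Pi,\qquad \Sigma=\mathsf E\zeta'\zeta .$$
Since $\mathsf E[\zeta\mid X^0]=\lambda\eta_0\Pi$, we have $\Sigma\ne0$ whenever $\lambda>0$. Lemma 5.1 provides a constant $\kappa>0$ for which $G(t)$ behaves like $\kappa t^{\beta-1}\Pi$ near zero.

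THEOREM 3.3. *Let $T=1$ and let Assumption 3.3 hold.*

(a) *If $\beta=(1+\gamma)/2$, then*
$$\frac{\Delta}{\sqrt{n\log n}}\xrightarrow{\mathcal D}N\Big(0,\frac{4\kappa^2}{c_0(1+\gamma)}\,\Sigma\Big).$$

(b) *If $\beta<(1+\gamma)/2$, then*
$$\frac{\Delta}{n^{1-\beta/(1+\gamma)}}\xrightarrow{\mathcal D}W,$$
*with convergence of second moments, where $W$ is given by (5.11). For every column vector $\ell$ with $\ell'\Sigma\ell>0$, the variable $W\ell$ is neither constant nor normal.*

COROLLARY 3.1. *Let $T=1$, $K=2$ and $0\le\gamma\le1$. Put $\lambda=H_{11}+H_{22}-1$ and*
$$\lambda_c(\gamma)=\frac{\Gamma((3+\gamma)/2)}{\Gamma(\gamma+2)\,\Gamma((1-\gamma)/2)},$$
*so that $\lambda_c(0)=1/2$ and $\lambda_c(1)=0$. Then Theorem 3.2, Theorem 3.3(a) or Theorem 3.3(b) applies according as $\lambda<\lambda_c$, $\lambda=\lambda_c$ or $\lambda>\lambda_c$.*

The next theorem determines when delays can be ignored.

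THEOREM 3.4. *Suppose that $\mathsf EL<\infty$, that $\overline H$ is diagonalizable, and that its spectral radius $\lambda\in(0,1/2)$ is an eigenvalue. Let $T\to\infty$, with $\nu\ge1$ varying arbitrarily. If $\beta>(1+\gamma)/2$, then*
$$n^{-1/2}\Delta\xrightarrow{\mathcal D}N(0,\Lambda_0). \tag{3.3}$$
*If $\beta<(1+\gamma)/2$, then (3.3) holds if and only if*
$$\nu^{\,1-2\beta/(1+\gamma)}=o(T^{1-2\lambda}). \tag{3.4}$$

We now ask what is possible for designs of any kind. Let $T=1$ and let the responses be Bernoulli with success probabilities $\theta$. Let the target $\rho(\theta)$ be a probability vector with positive components, continuously differentiable on $[0,1]^K$. A *design* assigns each patient using only what has been observed before that patient's entry, together with independent randomization. Its risk is
$$\mathcal R_n(\theta)=n^{-1}\mathsf E_\theta\big\|N-|N|\rho(\theta)\big\|^2,$$
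where $\|\cdot\|$ is the Euclidean norm.

A *schedule* for $\theta$ is a measurable map $u$ from $[0,1]$ to the probability vectors, with $\int_0^1u=\rho(\theta)$. Put
$$c_k(\theta)=\theta_k(1-\theta_k)\|\partial_k\rho(\theta)\|^2,\qquad z_k(u)=\int_0^1u_k(s)F(1-s)\,ds,$$
$$V(\theta)=\inf_u\sum_k\frac{c_k(\theta)}{z_k(u)},$$
where the infimum is over the schedules for $\theta$.

THEOREM 3.5. *For every sequence of designs and every $\Theta\in(0,1)^K$,*
$$\lim_{h\downarrow0}\ \liminf_{n\to\infty}\ \sup_{\max_k|\theta_k-\Theta_k|\le h}\mathcal R_n(\theta)\ \ge\ V(\Theta).$$
*There is a sequence of designs, depending only on $\rho$ and $F$, for which $\mathcal R_n(\theta)\to V(\theta)$ uniformly in $\theta$.*

REMARK 3.2. For $F\equiv1$, $V$ is the trace of the bound of [6]. If $F$ is not constant on $[0,1]$, the constant schedule $u\equiv\rho$ is optimal only when $c_k/\rho_k^2$ is the same for all $k$. Otherwise, exchanging some early and late assignments between two treatments lowers the sum.

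## 4. Applications and conclusions.

EXAMPLE 1. For the RPW rule with success probabilities $p_1,p_2\in(0,1)$, we have $\lambda=p_1+p_2-1$. Without delay, the allocation is $\sqrt n$-normal when $p_1+p_2<3/2$. With exponential delays on the scale of the trial, $\varphi(\beta)=(1-\beta)(2-\beta)/2$, and Corollary 3.1 gives:

| Success probabilities | Order of $\Delta$ | Limit |
|---|---|---|
| $p_1+p_2<1$ | $\sqrt n$ | normal |
| $p_1+p_2=1$ | $\sqrt{n\log n}$ | normal |
| $p_1+p_2>1$ | $n^{(1+\sqrt{1+8\lambda})/4}$ | nonnormal |

Now suppose that on average $d$ patients enter during one mean delay, so that $\nu=d$ and $T=n/d$. For $0<\lambda<1/2$, condition (3.4) becomes
$$d=o\big(n^{(1-2\lambda)/(2-2\lambda-\beta)}\big),\qquad \beta=\tfrac12\big(3-\sqrt{1+8\lambda}\big).$$
For $p_1=p_2=0.7$, the exponent is about $0.28$. When $d$ is proportional to $n$, the allocation error has order about $n^{0.76}$.

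EXAMPLE 2. To target $\rho(\theta)$, the rule of [16] takes every row of $D$ equal to $\rho(\hat\theta)$. Then $\overline H=0$, $\beta=1$, $G=I$ and $\eta_1=0$. Put $\Sigma_v=\sum_k\sigma_k^2(\partial_k\rho)'(\partial_k\rho)/v_k$. If $F(a)=c_0a^\gamma$ on $[0,1]$ with $\gamma<1$, integration of (3.2) gives
$$\Lambda=\operatorname{diag}(v)-v'v+\frac{2(1+\gamma)(3+\gamma)}{c_0(1-\gamma)}\,\Sigma_v .$$
Without delay the last coefficient is $6$, as in [16]. For any delay with $\gamma=1$, the limit of $\Delta/\sqrt{n\log n}$ is $N(0,8\Sigma_v/c_0)$. For $\gamma>1$ and $\Sigma_v\ne0$, the order is $n^{\gamma/(1+\gamma)}$ and the limit is nonnormal.

The cause is the start of the trial. About $n^{\gamma/(1+\gamma)}$ patients enter while the first few responses arrive, and the urn keeps no count of these assignments. A positive eigenvalue then amplifies their error. The estimators remain asymptotically normal, and Theorem 3.5 shows that a design which corrects its counts restores the $\sqrt n$ rate.

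Our assumptions on the addition rule are stronger than those of [16]. The delay is also independent of treatment and response, which [3] does not require. Outcome-dependent delays, a fixed minimum follow-up time, and limit laws beyond the threshold when Assumption 3.3 fails are not treated here.

## 5. Proofs.

We write $\|\cdot\|_p$ for the $L^p$ norm. The positive constants $c,C$ do not depend on $\nu,T,t$ or $p$. Assumption 3.2 gives, for $0<s\le t$,
$$F(t)\asymp\min(t^\gamma,1),\quad r(t)\asymp tF(t),\quad tF'(t)\le CF(t),\quad \frac{r(t)}{r(s)}\le C\Big(\frac ts\Big)^{1+\gamma}. \tag{5.1}$$

LEMMA 5.1. *We have $\beta_*>0$, and $\int_0^1|G(t)|t^{-b}\,dt<\infty$ for every $b<\beta_*$. Under Assumption 3.3, there are $\kappa>0$ and $b>\beta$ such that*
$$\int_0^1\big|G(t)-\kappa t^{\beta-1}\Pi\big|\,t^{-b}\,dt<\infty .$$

PROOF. For $\operatorname{Re}z>0$,
$$\chi(z):=\frac1{\varphi(1-z)}=(1+\gamma)\int_0^1u^{z-1}(1-u)^\gamma\,du .$$
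On $(0,\infty)$, $\chi$ decreases from $\infty$ with nonzero derivative, and $\chi(1)=1$. For nonreal $z$, $|\chi(z)|<\chi(\operatorname{Re}z)$.

It follows that $\varphi(\beta)=\mu$ has no root with $\operatorname{Re}\beta\le0$ when $|\mu|<1$. For $0<\lambda<1$, the root of $\varphi(\beta)=\lambda$ in $(0,1)$ is simple. It is the only root of $\varphi(\beta)=\mu$, for any $|\mu|\le\lambda$, with real part that small. For $\lambda=0$, the only root in $\{\operatorname{Re}\beta<2\}$ is the simple root $1$.

Let $\pi_t$ be the measure on $[0,1]$ with distribution function $w\mapsto tF(tw)/r(t)$, and let $\pi_0$ have distribution function $(1+\gamma)w^\gamma$. By Assumption 3.2, $\pi_t-\pi_0$ has total variation $O(t^\delta)$, and its density on $[1/2,1]$ is $O(t^\delta)$. Hence
$$k_t(z)=\int(1-w)^z\,\pi_t(dw)$$
is analytic in $\operatorname{Re}z>-1$. On each half-plane $\operatorname{Re}z\ge\sigma>-1$, $k_0$ is bounded and $k_t-k_0=O(t^\delta)$ uniformly. Also,
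$$k_0(z)=\frac{\Gamma(\gamma+2)\Gamma(z+1)}{\Gamma(z+\gamma+1)}=\frac{z}{\varphi(1-z)}\neq0 .$$

Gronwall's inequality gives $|G(s)|\le r(1)/r(s)$. So $\hat G(z)=\int_0^1s^{z-1}G(s)\,ds$ converges for large $\operatorname{Re}z$. Since
$$z\int_0^ts^{z-1}\frac{F(t-s)}{r(t)}\,ds=t^{z-1}k_t(z),$$
equation (3.1) yields
$$\{zI-k_0(z)\overline H\}\hat G(z)=I+\overline HS(z),\qquad S(z)=\int_0^1t^{z-1}G(t)\{k_t(z)-k_0(z)\}\,dt. \tag{5.2}$$
The operator in braces is $k_0(z)\{\varphi(1-z)I-\overline H\}$. On each half-plane $\operatorname{Re}z\ge\sigma>-1$, its inverse is $O(1/|z|)$ at infinity and has finitely many poles. The poles are the points where $\varphi(1-z)$ is an eigenvalue. In particular $\beta_*>0$.

Suppose that $\int_0^1t^{\sigma-1}|G|\,dt<\infty$, and take $\sigma'>\max(\sigma-\delta,1-\beta_*)$. Then $S$ is analytic and bounded on $\operatorname{Re}z\ge\sigma'$. By (5.2), $\hat G$ extends analytically to this half-plane and is $O(1/(1+|z|))$ there. The Paley–Wiener theorem, in the variable $-\log t$, gives
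$$\int_0^1t^{2\sigma'-1}|G|^2\,dt<\infty.$$
By the Cauchy–Schwarz inequality, $\int_0^1t^{\sigma''-1}|G|\,dt<\infty$ for every $\sigma''>\sigma'$. Finitely many repetitions prove the integrability assertion.

Under Assumption 3.3, $S$ is therefore bounded on a half-plane extending to the left of $z_0=1-\beta$. On a slightly smaller such half-plane, the only possible singularity of $\hat G$ is a simple pole at $z_0$. Each $G(t)$ is a power series in $\overline H$, so the residue is $\kappa\Pi$ with $\kappa$ real. Apply the same argument to $\hat G(z)-\kappa\Pi/(z-z_0)$, which is the transform of $G(t)-\kappa t^{\beta-1}\Pi$. This proves the last assertion, except for $\kappa>0$.

Write $G\Pi=g\Pi$, where $g\ge1$ solves (3.1) with $\lambda$ in place of $\overline H$. Positivity of $g$ gives $\kappa\ge0$. If $\lambda=0$, then $g=1$ and $\kappa=1$.

Suppose that $\lambda>0$ and $\kappa=0$. Then $\int_0^1t^{z-1}g\,dt<\infty$ for some $z\in(0,z_0)$. As $\lambda\chi(z)>1$, there is $t_1>0$ with $\lambda k_t(z)/z\ge1$ for $t\le t_1$. Multiply the equation for $g$ by $s^{z-1}$, integrate over $(0,t_1)$ and discard the terms with $t>t_1$. This gives
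$$\int_0^{t_1}s^{z-1}g\,ds\ \ge\ \frac{t_1^z}{z}+\int_0^{t_1}t^{z-1}g\,dt,$$
a contradiction. □

Put $x(t)=P(t)-v$, and define
$$Z(t)=m(t)x(t)-\nu\int_0^tx(s)\overline H\,F(t-s)\,ds,$$
$$Z^0(t)=\sum_{\tau_i\le t}\Big(\eta_{1,i}+\eta_{2,i}\log\frac{r(t)}{r(\tau_i)}\Big).$$
The process $Z^0$ is a Poisson sum of independent mean-zero terms, and $\|Z^0(t)\|_2\le Cm(t)^{1/2}$.

LEMMA 5.2. *There is $\alpha\in(0,1/2)$ such that, with $m=m(t)$ and $p\ge2$,*
$$\|Z(t)\|_p\le\min\{4m,\ C(pm)^{1/2}\}, \tag{5.3}$$
$$\|x(t)\|_4\le Cm^{-\alpha}, \tag{5.4}$$
$$\|Z(t)-Z^0(t)\|_2\le Cm^{1/2}\min(1,m^{-\alpha/2}). \tag{5.5}$$

PROOF. Let $\mathcal F_t$ be generated by the patients with $\tau_i\le t$. Indexed by response time $\tau\le T$ and delay $a$, the patients form a Poisson random measure with intensity $\nu\,d\tau\,F(da)\mathbf 1\{a\le\tau\}$ and independent marks $(U,\xi)$. The assignment $X_i$ is a predictable function of the corresponding point.

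Consider the compensated integral up to time $t$ of a bounded predictable function. By Bernstein's inequality, its $L^p$ norm is at most $C(\sqrt{pm}+p)$. For fixed $\varepsilon>0$, it exceeds $\varepsilon m$ with probability at most $Ce^{-cm}$.

Define
$$\bar P(t)=F(t)^{-1}\int_{[0,t]}P((t-a)-)\,F(da),$$
so that
$$\int_0^t(\bar P-v)\,dm=\nu\int_0^tx(s)F(t-s)\,ds .$$
Let $y(t)=|Y(t)|$, which is $y(0)$ plus a Poisson process with mean $m(t)$. The balls added up to time $t$ have compensator $\int_0^t\bar PH(\hat\theta)\,dm$. If $M(t)$ is the associated martingale, then
$$Z(t)=y(0)x(0)+M(t)+\{m-y(t)\}x(t)+\int_0^t\bar P\{H(\hat\theta)-H\}\,dm. \tag{5.6}$$

*Step 1: the estimators and (5.3).* Let $m\ge1$. The entries of $H(\hat\theta)$ are at least $h_0$. So, outside an event of probability $Ce^{-cm}$, we have $Y_k(t/4)\ge cm$ and $y(t)\le Cm$. Both $Y_k$ and $y$ are nondecreasing, hence $P_k(s)\ge c$ on $[t/4,t]$.

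The compensator of $R_k(t)$ is $\nu\int_0^tP_k(s)F(t-s)\,ds$, which is then at least $cm$ by (5.1). Thus $\mathsf P(R_k(t)<cm)\le Ce^{-cm}$.

With the martingale $Q(t)=\sum_{\tau_i\le t}X_i\operatorname{diag}(\xi_i-\Theta)$, we have
$$(1+R_k)(\hat\theta_k-\Theta_k)=\theta^0_k-\Theta_k+Q_k .$$
Therefore
$$\|\hat\theta(t)-\Theta\|_p\le C(p/m)^{1/2} \tag{5.7}$$
for $m\ge p$. For $m<p$ this follows from boundedness.

Substitution in (5.6) gives $\|Z(t)\|_p\le C\sqrt{pm}$ for $m\ge p$. The bound $|Z(t)|\le4m$ holds by definition and covers $m<p$.

*Step 2: proof of (5.4).* By (5.1),
$$A_\alpha:=\sup_t\int_0^t\Big(\frac{r(t)}{r(s)}\Big)^\alpha\frac{F(t-s)}{r(t)}\,ds\longrightarrow1\qquad\text{as }\alpha\downarrow0 .$$
Fix $\alpha<1/(2+2\gamma)$ with $qA_\alpha<1$. The definition of $Z$ gives
$$\|x(t)\|_4\le Cm^{-1/2}+q\int_0^t\|x(s)\|_4\frac{F(t-s)}{r(t)}\,ds .$$
Use this when $m\ge1$, and use $|x|\le2$ when $m<1$. The finite number $\omega=\sup_{t\le T}m(t)^\alpha\|x(t)\|_4$ then satisfies $\omega\le C+qA_\alpha\omega$. This proves (5.4).

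Splitting the integral that defines $\bar P$ at $a=t/2$, and using (5.1), also gives $\|\bar P(t)-v\|_4\le Cm^{-\alpha}$. Hence $\|R_k(t)-v_km\|_4\le Cm^{1-\alpha}$ for $m\ge1$.

*Step 3: proof of (5.5).* For $m<1$ the assertion follows from (5.3). Put
$$M^0(t)=\sum_{\tau_i\le t}\eta_{1,i},\qquad Q^0(t)=\sum_{\tau_i\le t}X_i^0\operatorname{diag}(\xi_i-\Theta).$$
Then $Z^0(t)=M^0(t)+\int_0^tQ^0B\,dm/m$.

Given the urn at entry, $X_i\ne X_i^0$ has probability at most $K|x(s_i-)|$. The martingale isometry, (5.4) and (5.7) therefore give
$$\|M(t)-M^0(t)\|_2^2+\|Q(t)-Q^0(t)\|_2^2\le Cm^{1-\alpha}.$$
The identity
$$\hat\theta_k-\Theta_k=\frac{\theta_k^0-\Theta_k+Q_k}{v_km}+(\hat\theta_k-\Theta_k)\Big(1-\frac{1+R_k}{v_km}\Big)$$
now shows that, for $m\ge1$,
$$\Big\|\hat\theta_k(t)-\Theta_k-\frac{Q_k^0(t)}{v_km}\Big\|_2\le Cm^{-(1+\alpha)/2}. \tag{5.8}$$
By Taylor's formula,
$$\big\|\bar P\{H(\hat\theta)-H\}-Q^0B/m\big\|_2\le Cm^{-(1+\alpha)/2}.$$
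This also holds for $m<1$, since both terms are then $O(m^{-1/2})$ in $L^2$. Finally, $\|\{m-y(t)\}x(t)\|_2\le Cm^{1/2-\alpha}$ for $m\ge1$. Inserting these estimates in (5.6) proves (5.5). □

LEMMA 5.3. *We have*
$$\Delta=\sum_i\eta_{0,i}+\int_0^T\frac{Z(t)G_T(t)}{r(t)}\,dt+e,\qquad \|e\|_2^2\le C\nu\int_0^T\min\{1,m(s)^{-\alpha}\}\,ds. \tag{5.9}$$
*In all the regimes of Theorems 3.1–3.4, $\|e\|_2=o(\sqrt n)$.*

PROOF. Lemma 5.1, after a change of time scale, shows that $G_T$ is integrable. Fubini's theorem and (3.1) give
$$\int_0^T\frac{ZG_T}{r}\,dt=\nu\int_0^TxG_T\,dt-\nu\int_0^Tx(G_T-I)\,ds=\nu\int_0^Tx\,ds .$$
Hence $e=\sum_i(X_i-X_i^0)-\nu\int_0^Tx\,ds$.

The patients with $\tau_i\le T$, compensated by $\nu\int x(s)F(T-s)\,ds$, contribute a martingale. The other patients form a Poisson process independent of $\mathcal F_T$, and their sum has conditional mean $\nu\int x(s)\{1-F(T-s)\}\,ds$. The two isometries give $\|e\|_2^2\le C\nu\int_0^T\mathsf E|x(s)|\,ds$, and (5.4) applies. □

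PROOF OF THEOREM 3.1. For $0\le b\le(1+\gamma)/2$, (5.3) gives
$$\frac{\|Z(t)\|_2}{r(t)}\le Cn\min\{1,m(t)^{-1/2}\}\le Cn^{1-b/(1+\gamma)}t^{-b}. \tag{5.10}$$
The first assertion follows from Lemmas 5.1 and 5.3. The second follows from (5.8) and the central limit theorem for the compound Poisson vector $Q^0(1)$. □

PROOF OF THEOREM 3.2. Lemma 5.1 gives $\int_0^1|G|r^{-1/2}\,dt<\infty$. By (5.5) and dominated convergence,
$$\Big\|\int_0^1(Z-Z^0)\frac Gr\,dt\Big\|_2=o(\sqrt n).$$
So (5.9) becomes $\Delta=\sum_if_i+o(\sqrt n)$ in $L^2$, where $f_i$ is (3.2) for patient $i$. The bound $\|Z^0\|_2\le Cm^{1/2}$ and Minkowski's inequality show that $f$ is square integrable. The $f_i$ are i.i.d. with mean zero and their number is Poisson with mean $n$. The theorem follows. □

PROOF OF THEOREM 3.3. Put $t_n=n^{-1/(1+\gamma)}$, so that $m(t_nu)\asymp u^{1+\gamma}$ for $t_nu\le1$.

(a) By Lemma 5.1 and (5.3), replacing $G$ by $\kappa t^{\beta-1}\Pi$ in (5.9) makes an error $O(\sqrt n)$ in $L^2$. The following terms are also $O(\sqrt n)$:

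- the sum $\sum_i\eta_{0,i}$;
- the integral over $(0,t_n)$, since $|Z|/r\le4n$ and $nt_n^\beta=\sqrt n$;
- the error from replacing $Z$ by $Z^0$ on $(t_n,1)$, which is at most $C\sqrt n\int_{t_n}^1m^{-\alpha/2}\,dt/t$;
- the contribution to that integral of the patients with $\tau_i\le t_n$, since their part of $Z^0(t)$ has norm at most $C\{1+\log(t/t_n)\}$.

What remains is a Poisson sum over $t_n<\tau_i\le1$, with terms
$$\kappa\int_\tau^1\Big(\eta_1+\eta_2\log\frac{r(t)}{r(\tau)}\Big)\Pi\,\frac{t^{\beta-1}}{r(t)}\,dt=\frac{2\kappa}{c_0}\tau^{-\beta}\{\zeta+o(1)\}\qquad(\tau\downarrow0).$$
Response times have intensity $nF(\tau)$. The covariance of the sum is therefore
$$n\log(1/t_n)\,\{4\kappa^2\Sigma/c_0+o(1)\}.$$
The expected sum of the fourth powers of the terms is $O(n^2)$, so Lyapunov's condition holds. This proves (a).

(b) Put $a_n=nt_n^\beta$ and $w_n(u)=Z(t_nu)/m(t_nu)$. Then $\sqrt n=o(a_n)$. Lemma 5.1, together with (5.10) for some $b>\beta$, gives
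$$\frac\Delta{a_n}=\kappa\int_0^{1/t_n}w_n(u)\Pi\,u^{\beta-1}\,du+o(1)\qquad\text{in }L^2 .$$

Define a limit urn on $[0,\infty)$ with the same initial composition and addition rule. Its responses have intensity $d\tau\,F_\infty(da)\mathbf 1\{a\le\tau\}$, where $F_\infty(a)=c_0a^\gamma$. On $[0,A]$ this is a time change of our model with $F(a)=a^\gamma$ on $[0,1]$ and $\nu=c_0A^{1+\gamma}$. Hence Lemma 5.2 holds for it, with constants independent of $A$. Let $w_\infty=Z/m$ for this urn, and put
$$W=\kappa\int_0^\infty w_\infty(u)\Pi\,u^{\beta-1}\,du. \tag{5.11}$$
For finite or infinite $n$, (5.3) gives
$$|w_n(u)|\le4,\qquad \|w_n(u)\|_p\le C\sqrt p\,u^{-(1+\gamma)/2}. \tag{5.12}$$
So the integrals over $u>A$ tend to zero in $L^2$ as $A\to\infty$, uniformly in $n$.

In the time unit $t_n$, the responses of the $n$th trial have intensity $d\tau\,t_n^{-\gamma}F(t_n\,da)\mathbf 1\{a\le\tau\}$. On $\{\tau\le A\}$ this converges in total variation to the limit intensity. The two urns can thus be coupled so that they coincide on $[0,A]$ with probability tending to one. The kernels in the definitions of $w_n$ and $w_\infty$ converge boundedly for each $u$. By (5.12), the integrals over $(0,A)$ converge in $L^2$ under this coupling. This proves convergence in distribution and of second moments.

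To see that $W\ell$ is not constant, replace $Z$ by $Z^0$ on $(A,\infty)$ in (5.11). By (5.5), the $L^2$ error is $o(A^{\beta-(1+\gamma)/2})$. The result is an $\mathcal F_A$-measurable variable plus
$$\frac{\kappa(1+\gamma)}{c_0(1+\gamma-\beta)}\sum_{\tau_i>A}\tau_i^{\beta-1-\gamma}\zeta_i .$$
This sum is independent of $\mathcal F_A$, and its covariance is a positive constant times $A^{2\beta-1-\gamma}\Sigma$. Taking $A$ large shows that $\operatorname{Var}(W\ell)>0$.

Finally, split (5.11) at $u=p^{1/(1+\gamma)}$ and use (5.12). This gives
$$\|W\|_p\le Cp^{\beta/(1+\gamma)}=o(\sqrt p).$$
A nondegenerate normal variable has $L^p$ norm of exact order $\sqrt p$. Hence $W\ell$ is not normal. □

PROOF OF COROLLARY 3.1. The only eigenvalue of $\overline H$ is $\lambda$, and $\lambda_c=\varphi((1+\gamma)/2)$. For $\lambda\ge0$ the assertion follows from the monotonicity of $\varphi$ on $[0,1]$.

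For $\lambda<0$, it suffices to show that $\varphi(1-z)$ is never negative when $\operatorname{Re}z\ge0$. This is clear for real $z$. For $\operatorname{Im}z>0$, Gauss's product formula gives
$$\arg\varphi(1-z)=\arg z+\sum_{j\ge1}\{\arg(z+j)-\arg(z+j+\gamma)\}.$$
Since $\gamma\le1$, the sum lies between $0$ and the telescoping sum $\arg(z+1)$. Thus the argument lies in $(0,\pi)$. The case $\operatorname{Im}z<0$ follows by conjugation. □

PROOF OF THEOREM 3.4. Let $g_T$ solve (3.1) with $\lambda$ in place of $\overline H$. It is nonincreasing. Diagonalizing $\overline H$ and comparing Neumann series gives $|G_T|\le Cg_T$. We claim that, for $T\ge4$,
$$g_T(s)\asymp(T/s)^\lambda\quad(1\le s\le T),\qquad g_T(s)\asymp T^\lambda s^{\beta-1}\quad(0<s\le1). \tag{5.13}$$

Gronwall's inequality gives $g_T(s)\le\{r(T)/r(s)\}^\lambda$. For the lower bound, put $\Phi(s)=1+\lambda\int_{s\wedge T}^Tg_T/r$. Then $g_T(s)=\mathsf E\Phi(s+L)$. Since $g_T/r$ is nonincreasing,
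$$\Phi(s)\le g_T(s)\{1+\lambda\mathsf EL/r(s)\}.$$
As $r(s)\le s$, it follows that $-\Phi'/\Phi\ge\lambda/(s+\mathsf EL)$. Integration proves the first part of (5.13).

On $(0,1]$, $g_T$ solves the equation for $g_1$ with the constant term $1$ replaced by
$$1+\lambda\int_1^TF(t-s)\frac{g_T(t)}{r(t)}\,dt\asymp T^\lambda .$$
By positivity, $g_T\asymp T^\lambda g_1$ there. Lemma 5.1 and monotonicity give $g_1(s)\asymp s^{\beta-1}$. This proves (5.13).

Put $a_\nu=\nu^{1-\beta/(1+\gamma)}$ if $2\beta<1+\gamma$, and $a_\nu=\sqrt\nu$ if $2\beta>1+\gamma$. Define
$$E_n=n^{-1/2}\int_0^1\frac{ZG_T}{r}\,dt,\qquad \varrho_n=\frac{a_\nu T^\lambda}{\sqrt n}.$$
By (5.3) and (5.13), $\|E_n\|_4\le C\varrho_n$. For fixed $\varepsilon\in(0,1)$, the integral over $(1,\varepsilon T)$ in (5.9) has $L^2$ norm at most $C\varepsilon^{1/2-\lambda}\sqrt n$.

On $(\varepsilon T,T)$, (5.5) lets us replace $Z$ by $Z^0$ with error $o(\sqrt n)$. For $u\in[\varepsilon,1]$, the rescaled kernel $TF(T(u'-u))/r(Tu')$ is bounded and converges to $1/u'$ in $L^1([u,1],du')$, uniformly in $u$. By Gronwall's inequality, $G_T(Tu)\to u^{-\overline H}$ uniformly on $[\varepsilon,1]$.

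The contribution of a patient entering at time $Tu$ therefore converges to
$$\int_{u\vee\varepsilon}^1\{\eta_1+\eta_2\log(t/u)\}\,t^{-\overline H}\,\frac{dt}t .$$
It is dominated by a constant, depending on $\varepsilon$, times $1+\log(1/u)$. Apply the Poisson isometry and then let $\varepsilon\downarrow0$. We obtain
$$n^{-1/2}\Delta=E_n+n^{-1/2}\sum_{s_i>1}f_i^0+o(1)\qquad\text{in }L^2,$$
where $f_i^0$ is (3.2) for $F\equiv1$ and entry time $s_i/T$. The patients with $s_i\le1$ could be dropped from the sum because $T\to\infty$.

The normalized sum converges to $N(0,\Lambda_0)$ and is independent of $E_n$. By characteristic functions, (3.3) holds if and only if $E_n\to0$ in probability. If $2\beta>1+\gamma$, then $\varrho_n=T^{\lambda-1/2}\to0$. If $2\beta<1+\gamma$, then $\varrho_n\to0$ is exactly (3.4). This proves sufficiency.

For necessity, suppose that $\varrho_n\ge c$ along a subsequence. Then $\nu\to\infty$ along it. Let $\ell$ be a real right eigenvector of $H$ for $\lambda$; it is not a constant vector. Put $t_A=A\nu^{-1/(1+\gamma)}$ with $A\ge1$, and
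$$J=\sum_{t_A<\tau_i\le2t_A}\eta_{0,i}\ell .$$
Then $\|J\|_2\asymp A^{(1+\gamma)/2}$, and $J$ is independent of $\mathcal F_{t_A}$.

We have $\mathsf E[\eta_1\ell\mid X^0]=\lambda\eta_0\ell$ and $\mathsf E[\eta_2\mid X^0]=0$. So $\mathsf E[JZ^0(t)\ell]\ge0$ for all $t$, and it is at least $cA^{1+\gamma}$ for $t\ge2t_A$. Also $ZG_T\ell=g_TZ\ell$. Using (5.13) on $(2t_A,4t_A)$ for the main term, and (5.5) on $(t_A,1)$ for the error, we get
$$\mathsf E[JE_n\ell]\ \ge\ \varrho_nA^\beta\big\{c-CA^{-\alpha(1+\gamma)/2}\big\}.$$
Fix $A$ large. Then $\|E_n\ell\|_2\ge c\varrho_n$. Together with $\|E_n\|_4\le C\varrho_n$, the Paley–Zygmund inequality shows that $E_n$ does not tend to zero in probability. □

PROOF OF THEOREM 3.5. Let $\rho_0>0$ be a lower bound for the components of $\rho$. Every schedule has $z_k(u)\ge r(\rho_0)>0$. If $\int u$ is within $\varepsilon$ of $\rho(\theta)$, then mixing $u$, with weight $O(\varepsilon)$, with a suitable constant probability vector gives a schedule for $\theta$. In particular, $V$ is continuous.

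*The lower bound.* We use the van Trees argument [5]. Give $\theta$ a smooth product prior with finite Fisher information, supported in the cube of half-width $h$ about $\Theta$. Let $S_k$ be the derivative in $\theta_k$ of the log joint density of $\theta$ and the data observed by time $1$. The $S_k$ are orthogonal, and for fixed $h$,
$$\mathsf ES_k^2=\mathsf E\frac{R_k(1)}{\theta_k(1-\theta_k)}+O(1).$$
Integration by parts gives $\mathsf E[\{N-|N|\rho(\theta)\}S_k]=n\,\mathsf E\partial_k\rho(\theta)$. By Bessel's inequality,
$$\mathsf E\mathcal R_n(\theta)\ge\sum_k\frac{n\,\|\mathsf E\partial_k\rho(\theta)\|^2}{\mathsf ES_k^2}.$$

Let $u_k(s)$ be the probability, averaged over the prior, that a patient entering at $s$ receives treatment $k$. A patient's delay is independent of his or her assignment, so
$$\mathsf EN=n\int_0^1u,\qquad \mathsf ER_k(1)=nz_k(u).$$
We may assume that the Bayes risks are bounded. Then $\int u=\rho(\Theta)+O(h)+o(1)$. The first paragraph now gives the lower bound on letting $n\to\infty$ and then $h\downarrow0$.

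*The design.* Put $\varepsilon=1/\log n$ and use three stages.

1. On $[0,\varepsilon^2]$, randomize equally. Let $\tilde\theta$ be the sample means of the responses received by then, rounded to a grid of mesh $1/n$.
2. Choose a schedule $u$ for $\tilde\theta$ that is within $1/n$ of the infimum. On $(\varepsilon^2,1-\varepsilon]$, randomize according to $u$, linearly rescaled to this interval. Let $\check\theta$ be the sample means of the second-stage responses received by time $1-\varepsilon$.
3. On $(1-\varepsilon,1]$, give each patient a treatment that minimizes the current value of $N_k/\rho_k(\check\theta)$.

An empty sample mean is set to $1/2$.

Exponential bounds for Poisson and binomial variables show that the following hold outside an event of probability $O(n^{-2})$, uniformly in $\theta$. Both $\tilde\theta$ and $\check\theta$ are within $\varepsilon^2$ of $\theta$. The final total is $|N|=n\{1+O(\varepsilon^2)\}$. After the second stage, treatment $k$ has received
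$$n\{(1-\varepsilon)\rho_k(\theta)+O(\varepsilon^2)\}\le|N|\rho_k(\check\theta)$$
patients.

A treatment chosen in the third stage has at most the fraction $\rho_k(\check\theta)$ of the current patients. Hence, at the end, $N_k\le|N|\rho_k(\check\theta)+1$ for every $k$. Summing over the treatments shows that $\big|N_k-|N|\rho_k(\check\theta)\big|\le K$.

Given $\tilde\theta$, the coordinates $\check\theta_k$ are independent Bernoulli sample means. Their sample sizes are Poisson with means $n\{z_k(u)+o(1)\}$. Taylor's formula gives, uniformly in $\theta$,
$$\mathcal R_n(\theta)=\mathsf E\sum_k\frac{c_k(\theta)}{z_k(u)}+o(1)=\mathsf EV(\tilde\theta)+o(1)=V(\theta)+o(1).$$
The exceptional event contributes $o(1)$, because $|N|$ is Poisson. □
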